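\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\def\cl#1{{\mathscr #1}}
\def\tr{\mathop{\rm tr}}
\def\End{\mathop{\rm End}}
\def\E{{\rm E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\it Proof}.\ }
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\huge\sc Moduli of matrix coefficients and phase retrieval for irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $G$ be a group with an irreducible, possibly projective, unitary representation on $\C^d$. It is an open problem whether there is always a vector $v$ such that the moduli $|\langle gv,x\rangle|$, $g\in G$, determine every $x$ up to a phase. We prove that this is so, for every group and for a generic $v$, as soon as $d\ge 5000$. In every dimension we prove that almost every $x$ is determined, and that every $x$ is determined in the corresponding problem for absolutely irreducible real representations. The recovery of all complex vectors remains open for $d<5000$.
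\end{abstract}

\section{Introduction}\label{intro}
The reconstruction of a vector from the moduli of its scalar products with a given family has been much studied in recent years (see \cite{BCE}, \cite{CEHV} e.g.). The motivation comes from diffraction imaging and quantum tomography, where only intensities are measured and the family is often the orbit of a group (\cite{DPS}). Given a unitary, possibly projective, representation of a group $G$ on a complex space $V$ of finite dimension $d$, one says that $v\in V$ \emph{does phase retrieval} if, for all $x,y\in V$,
\begin{equation}\label{pr}
|\langle gv,x\rangle|=|\langle gv,y\rangle|\ \mbox{ for every }g\in G\quad\Longrightarrow\quad y={\rm e}^{i\theta}x\ \mbox{ for some real }\theta\ .
\end{equation}
This is certainly the case if $v$ is \emph{maximal spanning}, that is if the projections on the vectors $gv$ span $\End(V)$.

For instance, maximal spanning vectors exist for the finite Heisenberg groups (\cite{BF}) and, more generally, for all irreducible projective representations of finite abelian groups, as proved by Li, Juste, Brennan, Cheng and Han \cite{LJBCH}. The conjecture that they exist for every finite group goes back to that paper. Further families are treated in \cite{CH}, and the affine groups of prime fields in \cite{BFO}. For a connected compact Lie group a highest weight vector is maximal spanning (see \cite{Simon}). Property (\ref{pr}) itself was studied by F\"uhr and Oussa \cite{FO}. They obtained it for the irreducible representations of $p$-groups of exponent $p$ and order at most $p^{2+p/2}$, and also for those of simply connected nilpotent Lie groups.

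All these results rest on the structure of a particular class of groups, and the basic question has remained open: \emph{does every irreducible representation contain a vector that does phase retrieval?} The results on generic families, such as \cite{CEHV}, do not apply, since a whole orbit depends on $d$ complex parameters only.

We answer this question in the affirmative in every dimension $d\ge 5000$, with no hypothesis on the group (Theorem \ref{main}). More precisely, for a generic $v$ the projections on the vectors $gv$ span a subspace of codimension $O(d^{3/2}\sqrt{\log d})$ in $\End(V)$, and no non-zero operator of rank up to a constant times $\sqrt{d/\log d}$ is orthogonal to it. Two further results hold in every dimension. For a generic $v$, (\ref{pr}) is true for almost every $x$ (Theorem \ref{ae}). For absolutely irreducible real representations the answer is affirmative without exception (Theorem \ref{real}). We do not settle the complex problem for $d<5000$, nor the stronger conjecture on maximal spanning vectors.

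The starting point is an idea of Baldi and Trapani \cite[\S5--6]{BT}. In their work on invariant random fields they had to show that two matrix coefficients do not have the same modulus throughout the group. They observed that the difference of the squared moduli is a matrix coefficient of the tensor square, so that it vanishes identically exactly when two tensors of low rank generate orthogonal submodules. For $SO(3)$ they excluded this by Schur's lemma, showing that both submodules contain a constituent which has multiplicity one.

We use the same reformulation. For a general group there may be no suitable constituent of multiplicity one, and multiplicities can be nearly as large as $d$. We therefore use Schur's lemma to count dimensions. First, operators of low rank which generate a small submodule can move only in a small family. Second, a generic operator of rank one generates almost all of $\End(V)$, so that whatever is orthogonal to its orbit generates a small submodule. There are then too few such operators to obstruct every $v$. The use of tangent spaces to determinantal varieties in these counts is borrowed from the theory of matrix spaces of bounded rank and of geometric rank (\cite{Fl}, \cite{KMZ}, \cite{CM}).
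\bigskip

\noindent The paper is organized as follows. In \S\ref{par-coeff} we restate the problem in $\End(V)$ and collect some orthogonality relations. In \S\ref{par-low} we bound the dimension of families of operators of low rank. In \S\ref{par-spread} we prove the main result under the assumption that one vector has a well spread orbit (Assumption \ref{assum}), and in \S\ref{par-exist} we verify this assumption. The results that hold in every dimension are the object of \S\ref{par-all}, and \S\ref{par-open} lists what remains open.

\section{Matrix coefficients and the decomposition of $\End(V)$}\label{par-coeff}
Throughout, $V$ is a complex Hilbert space of dimension $d\ge2$ and $G$ is a closed subgroup of the unitary group which acts irreducibly on $V$, with normalized Haar measure $dg$. This covers every irreducible projective unitary representation of any group: one passes to the closure of the set of unimodular multiples of the representing operators, which affects neither (\ref{pr}) nor the spaces $\cl N(v,w)$ defined below.

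Scalar products are linear in the first variable and $w^*$ is the linear form $\langle\,\cdot\,,w\rangle$. The space $E=\End(V)$ is a unitary $G$-module for
$$
\langle X,Y\rangle=\tr(XY^*),\qquad g\cdot X=gXg^{-1}\ .
$$
We write $\|X\|$ for the corresponding norm, $E_0$ for the operators of trace zero, $[X]$ for the submodule generated by $X$ and $\Pi_L$ for the orthogonal projection on a subspace $L\subset E$. By Schur's lemma $\int_G g\cdot X\,dg=\frac1d\tr(X)\,I$. For $v,w\in V$ let
\begin{equation}\label{defN}
\cl N(v,w)=[wv^*]^\perp=\{Q\in E;\ \langle Qgv,gw\rangle=0\mbox{ for every }g\in G\},\qquad \cl N(v)=\cl N(v,v)\ .
\end{equation}
Thus $v$ is maximal spanning if and only if $\cl N(v)=0$. The following is the analogue, for our problem, of the criterion of \cite[\S5]{BT}.

\begin{prop}\label{criterion}
We have $|\langle gv,x\rangle|=|\langle gv,y\rangle|$ for every $g\in G$ if and only if $[xx^*-yy^*]$ and $[vv^*]$ are orthogonal. In particular $v$ does phase retrieval if $\cl N(v)$ contains no non-zero operator of rank $\le 2$.
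\end{prop}
\proof We have $|\langle gv,x\rangle|^2-|\langle gv,y\rangle|^2=\langle xx^*-yy^*,g\cdot vv^*\rangle$, and $xx^*=yy^*$ only if $x$ and $y$ differ by a phase. \qed

A property is said to hold for a \emph{generic} $v$ if it holds outside the zero set of a non-zero polynomial in the real coordinates of $v$, hence on an open set of full measure. The next lemma allows us to treat $v$ and $w$ as independent.

\begin{lemma}\label{transfer}
Fix $D$ and $\rho$. If one of the properties

a) $\dim\cl N(v,w)\le D$,

b) $\cl N(v,w)$ contains no non-zero operator of rank $\le\rho$,

\noindent holds for some pair $(v,w)$, then it holds for $(v,v)$ with $v$ generic.
\end{lemma}
\proof The space $\cl N(v,w)$ is defined by linear equations in $Q$ whose coefficients are polynomials in $(v,w^*)\in V\times V^*$. The set where a) fails is defined by the vanishing of minors. The set where b) fails is the projection of a Zariski closed subset of $\mathbb P(E)\times V\times V^*$. Both sets are therefore Zariski closed. If one of them is proper, it lies in the zero set of a polynomial $p\ne0$, and $v\mapsto p(v,v^*)$ does not vanish identically. \qed

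Let us write the isotypical decomposition of $E$ as an orthogonal sum
\begin{equation}\label{iso}
E=\bigoplus_U M_U\otimes U\ ,
\end{equation}
where the $U$'s are inequivalent irreducible unitary $G$-modules and $G$ acts trivially on the Hilbert spaces $M_U$ (see \cite{BtD} e.g.). When $U$ is fixed we set $u=\dim U$ and $m=\dim M_U$. Given any orthonormal bases $(\alpha_a)_a$ of $M_U$ and $(e_i)_i$ of $U$, we denote by $Y_{ai}\in E$ the operator $\alpha_a\otimes e_i$.

\begin{lemma}\label{schur}
a) If $(Y_i)_i$ is an orthonormal basis of a submodule of $E$ of dimension $n$, then
$$
\sum_i Y_i^*Y_i=\sum_i Y_iY_i^*=\frac nd\,I\ .
$$

b) For every $U$ and all $a,b$,
$$
\sum_i Y_{ai}Y_{bi}^*=\sum_iY_{ai}^*Y_{bi}=\frac ud\,\delta_{ab}\,I\ .
$$

c) We have $m\le u$ and, for every $i$,
$$
\sum_a Y_{ai}^*Y_{ai}\le\frac ud\,I,\qquad \sum_aY_{ai}Y_{ai}^*\le \frac ud\,I\ .
$$
\end{lemma}
\proof An element of $G$ transforms the $Y_i$'s by a unitary matrix, and it transforms $(Y_{ai})_i$ by a unitary matrix that does not depend on $a$. The sums in a) and b) therefore commute with $G$ and are scalar. Their traces give the stated values.

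For c), let $Z:V^u\to V^m$ be the block matrix $(Y_{ai})_{a,i}$. By b) we have $ZZ^*=\frac ud I$. Hence $Z$ is onto, so that $m\le u$, and $Z^*Z\le\frac udI$. The $i$-th diagonal block of $Z^*Z$ is $\sum_aY_{ai}^*Y_{ai}$. The other inequality follows in the same way from the block matrix $(Y_{ai}^*)_{a,i}$. \qed

For $Q\in E$ let $Q_U$ be its component in $M_U\otimes U$, and let $K_U(Q)\subset M_U$ and $\Lambda_U(Q)\subset U$ be the smallest subspaces such that $Q_U\in K_U(Q)\otimes\Lambda_U(Q)$. Their common dimension $k_U(Q)$ is the rank of $Q_U$ as an $m\times u$ matrix. The operators of $G$ on $E$ span $\bigoplus_U I\otimes\End(U)$, so that
\begin{equation}\label{generated}
[Q]=\bigoplus_UK_U(Q)\otimes U,\qquad \dim[Q]=\sum_Uk_U(Q)\dim U\ .
\end{equation}
We shall also need the subspace
$$
[Q]'=\bigoplus_UM_U\otimes\Lambda_U(Q)\ ,
$$
which contains $Q$ but is not a submodule in general. The projections on $[Q]$ and $[Q]'$ commute.

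\section{Families of operators of low rank}\label{par-low}
Let $Q\ne0$ be an operator of rank at most $\rho$, and let $P$, $P'$ be the orthogonal projections of $V$ on $(\ker Q)^\perp$ and on the range of $Q$. The tangent space at $Q$ to the manifold of operators having the same rank as $Q$ is
$$
T=T(Q)=\{Y\in E;\ (I-P')Y(I-P)=0\}\ ,
$$
and for every $Y\in E$
\begin{equation}\label{projT}
\|\Pi_TY\|^2=\|YP\|^2+\|P'Y\|^2-\|P'YP\|^2\ .
\end{equation}
Let $L$ be a subspace which contains $Q$ and has an orthonormal basis $(Y_i)_i$ with $\sum_iY_i^*Y_i\le cI$ and $\sum_iY_iY_i^*\le cI$. These sums do not depend on the basis, so we can take $Y_1=Q/\|Q\|$. Then $\|P'Y_1P\|=1$, and summing (\ref{projT}) gives
\begin{equation}\label{mass}
\tr(\Pi_T\Pi_L)=\sum_i\|\Pi_TY_i\|^2\le 2\rho c-1\ .
\end{equation}
We shall combine this with the elementary inequality $\dim(T\cap L)\le\tr(\Pi_T\Pi_L)$, which holds for any two subspaces.

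\begin{prop}\label{rigid}
Let $\cl X\subset E\setminus\{0\}$ be a non-empty constructible set whose elements have rank $\le\rho$.

a) If $\cl X$ is contained in a submodule of dimension $n$, then $\dim\cl X\le \frac{2\rho n}d-1$.

b) If $\dim[Q]\le n$ for every $Q\in\cl X$, then $\dim\cl X\le\frac{4\rho n}d-3$.
\end{prop}
\proof After a finite stratification we can assume that $\cl X$ is a complex manifold on which the rank and all the $k_U$'s are constant. Let $Q\in\cl X$. The tangent space to $\cl X$ at $Q$ is contained in $T=T(Q)$.

a) It is also contained in the given submodule $L$, to which (\ref{mass}) applies with $c=n/d$ by Lemma \ref{schur} a).

b) The matrices $Q_U$ have constant rank along $\cl X$. The $U$-component of a tangent vector therefore lies in $K_U(Q)\otimes U+M_U\otimes\Lambda_U(Q)$, so that the tangent space is contained in $[Q]+[Q]'$. Inequality (\ref{mass}) holds with $c=n/d$ for $L=[Q]$. It holds with the same $c$ for $L=[Q]'$: take a basis of each $U$ that begins with a basis of $\Lambda_U(Q)$, and apply Lemma \ref{schur} c) and (\ref{generated}). As the projections on $[Q]$ and $[Q]'$ commute,
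$$
\Pi_{[Q]+[Q]'}=\Pi_{[Q]}+\Pi_{[Q]'}-\Pi_{[Q]\cap[Q]'}\ ,
$$
and therefore
\begin{equation}\label{fine}
\dim\cl X\le \frac{4\rho n}d-2-\tr(\Pi_T\Pi_{[Q]\cap[Q]'})\ .
\end{equation}
The last trace is at least $1$, because $Q\in T\cap[Q]\cap[Q]'$. \qed

The following consequence will be needed only in \S\ref{par-all}.

\begin{cor}\label{half}
For a generic $v$ we have $\dim\cl N(v)<\frac12\,d(d-1)$.
\end{cor}
\proof Let $\cl X$ be the set of operators of rank one for which every $k_U$ takes its largest value among operators of rank one. It is open and dense in the manifold of these operators, which has dimension $2d-1$, and $\dim[Q]$ is a constant $n$ on $\cl X$. Choose $Q=wv^*\in\cl X$ with $v,w$ unit vectors such that $t=|\langle w,v\rangle|$ satisfies $0<t<1$.

The trivial isotypical component of $E$ is $\C I$ and $\tr Q\ne0$. Hence $[Q]\cap[Q]'$ contains $I'=I-\langle I,Q\rangle Q$, which is orthogonal to $Q$. By (\ref{projT}), $\|\Pi_TI\|^2=2-t^2$, so that $\|\Pi_TI'\|^2=2-2t^2>0$. The trace in (\ref{fine}) is thus larger than $1$, and $2d-1<\frac{4n}d-3$. This gives $n>\frac12\,d(d+1)$, that is $\dim\cl N(v,w)<\frac12\,d(d-1)$. Now apply Lemma \ref{transfer}. \qed

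\section{Representations with a well spread orbit}\label{par-spread}
In order to use Proposition \ref{rigid} we must know that $\cl N(v,w)$ is much smaller than Corollary \ref{half} guarantees. We shall deduce this from the following condition on a single vector.

\begin{assum}\label{assum} (The spreading condition) Let $0<\eps\le1$. We say that a unit vector $v$ is \emph{$\eps$-spread} if
\begin{equation}\label{spread}
d\int_G|\langle Ygv,gv\rangle|^2\,dg\le\eps\,\|Y\|^2\qquad\mbox{for every }Y\in E_0\ .
\end{equation}
\end{assum}

\begin{remark}\label{range}\rm
Every unit vector is $1$-spread, since $d\int_G\|Ygv\|^2dg=\|Y\|^2$. Summing (\ref{spread}) over an orthonormal basis of $E_0$ shows that necessarily $\eps\ge1/(d+1)$. Condition (\ref{spread}) is only an upper bound: it does not require the integral to be positive for any given $Y$.
\end{remark}

In the rest of this section $v$ is a fixed $\eps$-spread vector. For a linear map $\Psi$ between spaces of operators, $\|\Psi\|$ denotes the Hilbert--Schmidt norm.

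\begin{lemma}\label{rank}
Let $W$ be a unitary $G$-module of dimension $p$ and $\Psi:E\to\End(W)$ an equivariant linear map such that $\Psi(I)=cI$ with $c>0$. Assume that $\Psi(vv^*)$ is positive semidefinite and has rank at most $r$. Then $r\ge1$ and
$$
\frac{c^2p}d\Bigl(\frac pr-1\Bigr)\le\eps\Bigl(\|\Psi\|^2-\frac{c^2p}d\Bigr)\ .
$$
\end{lemma}
\proof Averaging over $G$ shows that $\Psi(vv^*)$ has trace $cp/d$, so that $r\ge1$. Let $X=vv^*-\frac1dI\in E_0$. By the Cauchy--Schwarz inequality applied to the non-zero eigenvalues,
$$
\|\Psi(X)\|^2=\|\Psi(vv^*)\|^2-\frac{c^2p}{d^2}\ge\frac{c^2p}{d^2}\Bigl(\frac pr-1\Bigr)\ .
$$
On the other hand $\|\Psi(X)\|^2=\int_G\|\Psi(g\cdot X)\|^2dg$ by equivariance. On $E_0$ each matrix entry of $\Psi$ is a linear form $\tr(Y\,\cdot\,)$ with $Y\in E_0$, and $\tr(Y\,(g\cdot X))=\langle Ygv,gv\rangle$. Applying (\ref{spread}) to each entry and adding we get
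$$
\|\Psi(X)\|^2\le\frac\eps d\,\|\Psi_{|E_0}\|^2=\frac\eps d\Bigl(\|\Psi\|^2-\frac{c^2p}d\Bigr)\ .
$$
\qed

We apply this lemma twice.

\begin{prop}\label{expand}
If $L\subset E$ is a submodule of dimension $n\ge1$, the subspace $Lv=\{Yv;\,Y\in L\}$ of $V$ satisfies
$$
\dim Lv\ge\frac{nd}{n+\eps(d^2-n)}\ .
$$
\end{prop}
\proof Let $(Y_i)_i$ be an orthonormal basis of $L$ and $\Psi(X)=\sum_iY_iXY_i^*$. This map does not depend on the basis, hence is equivariant. We have $\Psi(I)=\frac ndI$ by Lemma \ref{schur} a), and $\|\Psi\|^2=\sum_{i,j}|\langle Y_i,Y_j\rangle|^2=n$. The operator $\Psi(vv^*)$ is positive semidefinite and its range is $Lv$. With $p=d$ and $r=\dim Lv$, Lemma \ref{rank} gives
$$
\frac{n^2}{d^2}\Bigl(\frac dr-1\Bigr)\le\eps\Bigl(n-\frac{n^2}{d^2}\Bigr)\ ,
$$
which is the statement. \qed

\begin{prop}\label{corank}
For almost every $w\in V$,
$$
\dim\cl N(v,w)\le\frac{\sqrt\eps}{1+\sqrt\eps}\,d^2\ .
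$$
\end{prop}
\proof Fix $U$ and let $A(w)=(wv^*)_U$, an $m\times u$ matrix depending linearly on $w$. Let $r$ be its largest rank, which is attained for almost every $w$, and let $k=m-r$. By (\ref{generated}), for such $w$ the $U$-component of $\cl N(v,w)$ has dimension $ku$. As $\sum_Umu=d^2$, it is enough to prove
\begin{equation}\label{kr}
k\le\sqrt\eps\,r\ .
\end{equation}
We can assume $k\ge1$. Fix $w$ such that $A(w)$ has rank $r$, and let
$$
K=K_U(wv^*)^\perp\subset M_U,\qquad C=\Lambda_U(wv^*)^\perp\subset U\ .
$$
These spaces have dimensions $k$ and $u-r$. In orthonormal bases adapted to them $A(w)$ consists of an invertible $r\times r$ block $A_0$, all other entries being zero. Let $w'\in V$ and border $A_0$ by a row $a$ belonging to $K$ and a column $i$ belonging to $C$. The corresponding minor of $A(w+tw')$ equals $\pm t\det(A_0)A(w')_{ai}+O(t^2)$, and it must vanish identically because $r$ is maximal. (This step is classical, see \cite{Fl}.) Hence $w'v^*$ is orthogonal to $K\otimes C$ for every $w'$. As $\langle Y,w'v^*\rangle=\langle Yv,w'\rangle$, this means that
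\begin{equation}\label{kills}
Yv=0\qquad\mbox{for every }Y\in K\otimes C\ .
\end{equation}

Let $\alpha_1,\dots,\alpha_k$ be an orthonormal basis of $K$ and define $\Psi:E\to\End(U)$ by
$$
\langle\Psi(X)\lambda,\mu\rangle=\sum_{a=1}^k\tr\bigl((\alpha_a\otimes\lambda)\,X\,(\alpha_a\otimes\mu)^*\bigr),\qquad\lambda,\mu\in U\ .
$$
This map is equivariant and $\Psi(I)=kI$. We have $\langle\Psi(vv^*)\lambda,\lambda\rangle=\sum_a\|(\alpha_a\otimes\lambda)v\|^2$. Thus $\Psi(vv^*)$ is positive semidefinite and, by (\ref{kills}), it vanishes on $C$, so that its rank is at most $r$. The matrix entries of $\Psi(X)$ are the traces of $X\sum_{a\le k}Y_{ai}^*Y_{aj}$. Summing first over $j$, Lemma \ref{schur} b) gives
$$
\|\Psi\|^2=\sum_{a,b\le k}\sum_{i,j}\tr\bigl(Y_{ai}^*Y_{aj}Y_{bj}^*Y_{bi}\bigr)=\frac ud\sum_{a\le k}\sum_i\|Y_{ai}\|^2=\frac{ku^2}d\ .
$$
Lemma \ref{rank}, with $p=u$ and $c=k$, now yields $k(u-r)\le\eps r(u-k)$, that is
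$$
(k-\eps r)(u-r)\le\eps r(r-k)\ .
$$
If $k\le\eps r$ then (\ref{kr}) holds. Otherwise we use $u-r\ge m-r=k$, which follows from Lemma \ref{schur} c), and obtain $(k-\eps r)k\le\eps r(r-k)$. This is $k^2\le\eps r^2$. \qed

\begin{theorem}\label{conditional}
Assume that $V$ contains an $\eps$-spread vector. Then, for a generic $v\in V$,

a) $\dim\cl N(v)\le\frac{\sqrt\eps}{1+\sqrt\eps}\,d^2$;

b) every non-zero operator in $\cl N(v)$ has rank larger than $\frac1{4\sqrt\eps}$.

\noindent In particular, if $\eps\le\frac1{64}$, a generic vector does phase retrieval.
\end{theorem}
\proof Let $v$ be $\eps$-spread. By Lemma \ref{transfer} it is enough to prove a) and b) for $\cl N(v,w)$, for some $w$. Part a) is then Proposition \ref{corank}.

Let $\kappa=\sqrt\eps/(1+\sqrt\eps)$ and let $\rho\ge1$ be an integer with $4\rho\sqrt\eps\le1$. For $1\le n\le\kappa d^2$ let $\cl X_n$ be the set of operators $Q$ of rank $\le\rho$ such that $\dim[Q]=n$, and let
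$$
\cl Z_n=\{(Q,w^*)\in\cl X_n\times V^*;\ Q\in\cl N(v,w)\}\ .
$$
These sets are constructible. The condition $Q\in\cl N(v,w)$ means that $w^*$ vanishes on $[Q]v$. Since
$$
n+\eps(d^2-n)\le\bigl(\kappa+\eps(1-\kappa)\bigr)d^2=\sqrt\eps\,d^2\ ,
$$
Proposition \ref{expand} gives, for $Q\in\cl X_n$,
$$
\dim[Q]v\ge\frac n{d\sqrt\eps}\ge\frac{4\rho n}d\ .
$$
Together with Proposition \ref{rigid} b), this shows that $\cl Z_n$ is empty or
$$
\dim\cl Z_n\le\Bigl(\frac{4\rho n}d-3\Bigr)+\Bigl(d-\frac{4\rho n}d\Bigr)<d\ .
$$
The projection of $\cl Z_n$ on $V^*$ therefore has measure zero.

Choose $w$ satisfying the conclusion of Proposition \ref{corank} and such that $w^*$ lies in none of these finitely many projections. If $Q\in\cl N(v,w)$ is not zero then $[Q]\subset\cl N(v,w)$, so that $n=\dim[Q]\le\kappa d^2$. If $Q$ had rank $\le\rho$ we would have $(Q,w^*)\in\cl Z_n$, which is excluded. This proves b). The last assertion follows from Proposition \ref{criterion}. \qed

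\section{On the existence of spread vectors}\label{par-exist}
We now show that a random vector satisfies Assumption \ref{assum} with $\eps$ of order $(\log d)/d$, whatever the group. For a unit vector $v$ let $\eps(v)$ be the smallest constant in (\ref{spread}).

\begin{prop}\label{random}
If $v$ is uniformly distributed on the unit sphere of $V$, then for every integer $j\ge1$
$$
\E[\eps(v)^j]\le4^j\,j!\,d^{\,2-j}\ .
$$
\end{prop}
We postpone the proof and first derive our main result.

\begin{theorem}\label{main}
Let a group act on $V$, $\dim V=d\ge2$, by an irreducible, possibly projective, unitary representation. Then, for a generic $v\in V$, the following hold.

a) If $d\ge5000$, then $v$ does phase retrieval.

b) The projections on the vectors $gv$ span a subspace of $\End(V)$ of codimension at most $4\,d^{3/2}\sqrt{1+\log d}$.

c) If $Q\ne0$ and $\langle Qgv,gv\rangle=0$ for every $g$, then the rank of $Q$ is larger than $\frac1{14}\sqrt{d/(1+\log d)}$.
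\end{theorem}
\proof By Proposition \ref{random}, for every $j$ there is a unit vector with
$$
\eps(v)\le\frac4d\,(j!\,d^2)^{1/j}\ .
$$
For $j=18$ the right-hand side is at most $\frac1{64}$ as soon as $(d/512)^{16}\ge18!$. This holds for $d\ge5000$, because $(5000/512)^{16}>6.8\cdot10^{15}$ and $18!<6.5\cdot10^{15}$. Hence a) follows from Theorem \ref{conditional}.

For $j=\lceil2\log d\rceil$ we have $d^{2/j}\le{\rm e}$ and $(j!)^{1/j}\le\frac{j+1}2\le1+\log d$. There is therefore an $\eps$-spread vector with $\eps=\min\bigl(1,11(1+\log d)/d\bigr)$, and Theorem \ref{conditional} gives b) and c). \qed

The proof of Proposition \ref{random} relies on a form of the noncommutative Khintchine inequality of Lust-Piquard \cite{LP}. We include its proof by pairings, an approach due to Buchholz \cite{Bu}. A standard complex Gaussian vector has independent, rotation invariant Gaussian coordinates $a_l$ with $\E|a_l|^2=1$.

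\begin{lemma}\label{khintchine}
Let $B_1,\dots,B_d$ be operators from a finite dimensional Hilbert space $H_1$ to a Hilbert space $H_2$, such that $\sum_lB_l^*B_l\le\sigma^2I$ and $\sum_lB_lB_l^*\le\sigma^2I$. Let $A=\sum_la_lB_l$, where $a$ is a standard complex Gaussian vector. Then
$$
\E\bigl[\tr\,(A^*A)^j\bigr]\le j!\,\sigma^{2j}\dim H_1\ .
$$
\end{lemma}
\proof By Wick's formula $\E[(A^*A)^j]$ is the sum, over the $j!$ permutations $\tau$ of $\{1,\dots,j\}$, of the operators
$$
\sum_{l_1,\dots,l_j}B^*_{l_{\tau(1)}}B_{l_1}\cdots B^*_{l_{\tau(j)}}B_{l_j}\ .
$$
Read such a product from right to left, keeping one tensor factor $\C^d$ for each index that has appeared exactly once so far. The first occurrence of an index is one of the maps $h\mapsto(B_lh)_l$ and $h\mapsto(B_l^*h)_l$. Its second occurrence is one of the maps $(h_l)_l\mapsto\sum_lB_l^*h_l$ and $(h_l)_l\mapsto\sum_lB_lh_l$. Each of these maps has norm at most $\sigma$, also after tensoring with the identity on the other factors. Each of the $j!$ operators on $H_1$ thus has norm at most $\sigma^{2j}$. \qed

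\noindent{\it Proof} of Proposition \ref{random}. For $X\in E$ define $\Theta(X):E_0\to L^2(G)$ by
$$
\bigl(\Theta(X)Y\bigr)(g)=\tr\bigl(Y\,(g\cdot X)\bigr)\ .
$$
The map $\Theta$ is linear, $\Theta(I)=0$, and $\eps(v)/d$ is the square of the operator norm of $\Theta(vv^*)$. That norm is bounded by the Schatten norm $|A|_{2j}=(\tr\,(A^*A)^j)^{1/2j}$ of $A=\Theta(vv^*)$.

Fix $b\in V$ and an orthonormal basis $(f_l)_l$ of $V$, and let $B_l=\Theta(f_lb^*)$, so that $(B_lY)(g)=\langle Ygf_l,gb\rangle$. We check the hypotheses of Lemma \ref{khintchine} with $\sigma^2=\|b\|^2/d$. First,
$$
\sum_l\|B_lY\|_{L^2}^2=\int_G\|Y^*gb\|^2dg=\frac{\|b\|^2}d\,\|Y\|^2\ .
$$
Next, for $\phi\in L^2(G)$ the norm of $B_l^*\phi$ is at most that of the operator $\int_G\overline{\phi(g)}\,(gf_l)(gb)^*dg$. The functions $\sqrt d\,\langle gf_l,f_i\rangle$ are orthonormal in $L^2(G)$. Bessel's inequality, applied for each fixed $h$, gives
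\begin{align*}
\sum_l\|B_l^*\phi\|^2&\le\sum_h\sum_{l,i}\Bigl|\int_G\overline{\phi(g)}\,\langle f_h,gb\rangle\,\langle gf_l,f_i\rangle\,dg\Bigr|^2\\
&\le\frac1d\sum_h\int_G|\phi(g)|^2\,|\langle f_h,gb\rangle|^2dg=\frac{\|b\|^2}d\,\|\phi\|_{L^2}^2\ .
\end{align*}
Therefore, if $a$ and $b$ are independent standard complex Gaussian vectors of $V$, conditioning on $b$ gives
\begin{equation}\label{decoupled}
\E\,|\Theta(ab^*)|_{2j}^{2j}\le j!\,d^{\,2-j}\,\E\|b\|^{2j}\ .
\end{equation}

We now use the usual Gaussian decoupling. The vectors $z=(a+b)/\sqrt2$ and $z'=(a-b)/\sqrt2$ are again independent and standard, and $zz^*-z'z'^*=ab^*+ba^*$. As $\E[z'z'^*]=I$ and $\Theta(I)=0$, the operator $\Theta(zz^*)$ is the conditional expectation of $\Theta(ab^*)+\Theta(ba^*)$ given $z$. These two terms have the same law, so that by the inequalities of Jensen and Minkowski
\begin{equation}\label{coupled}
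\E\,|\Theta(zz^*)|_{2j}^{2j}\le4^j\,\E\,|\Theta(ab^*)|_{2j}^{2j}\ .
\end{equation}
Finally $z=\|z\|v$, with $v$ uniform on the sphere and independent of $\|z\|$, and
$$
\E\|z\|^{4j}=d(d+1)\cdots(d+2j-1)\ge d^j\,\E\|b\|^{2j}\ .
$$
From (\ref{decoupled}) and (\ref{coupled}) we get $\E\,|\Theta(vv^*)|_{2j}^{2j}\le4^jj!\,d^{\,2-2j}$. It remains to multiply by $d^j$. \qed

\begin{remark}\rm
By Theorem \ref{main} c), for a generic $v$ the numbers $\langle Xgv,gv\rangle$ determine $X$ among all operators of rank at most $\frac1{28}\sqrt{d/(1+\log d)}$. In the language of \cite{DPS}, part a) says that every irreducible symmetry group in dimension $d\ge5000$ admits a covariant measurement of rank one which distinguishes all pure states.
\end{remark}

\section{Arbitrary dimension and real representations}\label{par-all}
The two results of this section do not use Assumption \ref{assum} and need no lower bound on $d$.

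\begin{theorem}\label{ae}
For every irreducible, possibly projective, unitary representation of finite dimension and for a generic $v$, the implication (\ref{pr}) holds for all $y$ and for all $x$ outside a set of Lebesgue measure zero.
\end{theorem}
\proof Let $v\ne0$ be as in Corollary \ref{half} and $n=\dim\cl N(v)$. Let $\cl X$ be the set of non-zero operators of rank $\le2$ in $\cl N(v)$. If it is empty there is nothing to prove. Otherwise, by Proposition \ref{rigid} a),
$$
\dim\cl X\le\frac{4n}d-1<2d-3\ .
$$
The Hermitian operators are a real form of $E$, so that the Hermitian elements of $\cl X$ form a semialgebraic set of real dimension at most $2d-4$.

Assume that (\ref{pr}) fails for $x$ and $y$. Integrating the squared moduli over $G$ gives $\|x\|=\|y\|$, so that $x$ and $y$ are linearly independent. Then $Q=xx^*-yy^*$ is a Hermitian element of $\cl X$ of rank two, and $x$ lies in its range. On that range $Q$ is invertible and $Q-xx^*$ is singular, whence $\langle Q^{-1}x,x\rangle=1$. For a given $Q$ this confines $x$ to a set of real dimension $3$. The exceptional vectors $x$ therefore lie in a semialgebraic set of real dimension at most $2d-1$. \qed

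Let us turn to a real Euclidean space $V_0$ of dimension $d\ge2$, where vectors are to be recovered up to sign. As above we can assume that $G$ is a closed subgroup of the orthogonal group. Irreducibility over the reals is not sufficient. For instance, an orbit of the group of quarter turns of the plane lies on two orthogonal lines, and it does not distinguish a vector from its reflection in one of them. We therefore assume that the representation is \emph{absolutely irreducible}, that is that $V=V_0\otimes\C$ is irreducible.

\begin{theorem}\label{real}
Let $G$ act absolutely irreducibly on $V_0$. For a generic $v\in V_0$ and all $x,y\in V_0$, if $|\langle gv,x\rangle|=|\langle gv,y\rangle|$ for every $g\in G$, then $y=\pm x$.
\end{theorem}
\proof The hypothesis on $x,y$ says that the product of the analytic functions $\langle gv,x+y\rangle$ and $\langle gv,x-y\rangle$ vanishes on $G$. On each connected component of $G$ one of them vanishes identically. Hence one of them vanishes on a union $S$ of components of measure $|S|\ge\frac12$. There are finitely many such sets $S$. As in the complement property of \cite{BCE}, it is thus enough to prove that, for each of them, $Sv$ spans $V_0$ for a generic $v$.

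If this is false, all the polynomials $\det(g_1v,\dots,g_dv)$, $g_i\in S$, vanish on $V_0$ and hence on $V$. For every $v\in V$ there is then $\xi\in V\setminus\{0\}$ with $\tr(v\xi^*g)=\langle gv,\xi\rangle=0$ for all $g\in S$. Let $\cl X$ be the set of operators $Q\in E$ of rank one such that $\tr(Qg)=0$ for all $g\in S$. It is a constructible cone, and every line of $V$ is the range of one of its elements, so that $\dim\cl X\ge d$.

Let $L$ be the tangent space to $\cl X$ at a smooth point $Q$, $\|Q\|=1$, of a component of maximal dimension. Then $L\subset T=T(Q)$, and $\tr(Yg)=0$ for $Y\in L$, $g\in S$. By (\ref{projT}),
$$
\|\Pi_Lg^*\|^2\le\|\Pi_Tg^*\|^2=2-|\tr(Qg)|^2\ .
$$
The orthogonality relations give $d\int_G|\tr(Yg)|^2dg=\|Y\|^2$ for every $Y\in E$. Applying this to an orthonormal basis of $L$, and then to $Q$, we find
$$
\dim L=d\int_{G\setminus S}\|\Pi_Lg^*\|^2dg\le2d\,(1-|S|)-1\le d-1\ ,
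$$
which is a contradiction. \qed

\section{Remaining questions}\label{par-open}
We have shown that the failure of phase retrieval for an irreducible representation, if it occurs at all, is confined to complex representations of bounded dimension and to a negligible set of vectors $x$. The following questions are left open.
\medskip

\noindent 1) Does Theorem \ref{main} a) hold for $d<5000$? The constant is not optimal, but by Remark \ref{range} the condition $\eps\le\frac1{64}$ cannot hold for $d<63$. The smallest dimensions therefore require a different argument.
\medskip

\noindent 2) Is $\cl N(v)=0$ for a generic $v$, as conjectured in \cite{LJBCH} for finite groups? Theorem \ref{main} b) shows that $\dim\cl N(v)/d^2\to0$ as $d\to\infty$, uniformly in the group.
\medskip

\noindent 3) Our arguments count dimensions and give no estimate on the stability of the reconstruction. Is there a quantitative version, and can it be extended to irreducible representations on separable Hilbert spaces of infinite dimension?

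\end{document}
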